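\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\la}{\lessapprox}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Growing random planar network with\\ two-sided branching at random angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a planar network whose tips move straight at unit speed, branch at unit rate on either side, and stop on contact with the network. The branching angle has a bounded density $f$, continuous and positive at $0$. The cells then do not evolve independently. We prove that the network at time $t$ stays within bounded distance of the disc of radius $t$. Its length and its number of cells are both equivalent to $2\pi f(0)\,t^2\log t$. The cells become radial needles, and their empirical measure converges: the length and the rescaled width of a typical cell are independent exponential variables. The proofs combine a convexity property of the leading tips, an $L^2$ estimate of Kakeya type and a causality argument.
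\end{abstract}

\tableofcontents

\section{Introduction}

Networks drawn by tips that move, branch and stop on contact are used to model ductal organs and mycelia. Bansaye, Raoul and Toma\v{s}evi\'c \cite{BRT} analysed the case where every daughter leaves at a right angle, always on the same side. The cells are then rectangles that evolve independently, and their empirical measure obeys a law of large numbers at order $t^2$. These authors propose random angles as an extension. They single out branching on both sides as the most interesting problem, because the independence of the cells is then lost. We treat both extensions at once, for the following model.
\begin{itemize}
\item One tip starts from the origin in the direction $(1,0)$. Tips move in straight lines at speed $1$.
\item Each active tip gives birth at rate $1$ and continues on its way. The direction of the daughter is that of the mother, rotated by an independent angle $\theta\in(-\pi,\pi]$ with density $f$.
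\item A tip stops for good when it reaches a point that was visited earlier.
\end{itemize}
We assume throughout that \emph{$f$ is bounded, continuous at $0$, and $f(0)>0$}, and we set
$$\nu=2f(0).$$
No symmetry is required. Let $N_t$ be the network at time $t$, $L_t$ its length, and $B_t$ the closed disc of radius $t$ centred at the origin. We first show that fusion costs the front only a bounded delay.

\begin{theorem}\label{thm:shape}
Almost surely, $\sup_{t\ge0}d_H(N_t,B_t)<\infty$, where $d_H$ is the Hausdorff distance.
\end{theorem}

A \emph{cell} is a bounded component of $\R^2\setminus N_t$. To a cell $\mathcal C$ we attach its centre of mass $x_{\mathcal C}$, its length $\ell_{\mathcal C}=\operatorname{diam}\mathcal C$ and its width $v_{\mathcal C}=\operatorname{Area}(\mathcal C)/\ell_{\mathcal C}$. The rescaled empirical measure is
$$Z_t=\frac1{t^2\log t}\sum_{\mathcal C}\delta_{(x_{\mathcal C}/t,\ \ell_{\mathcal C},\ v_{\mathcal C}\log t)}.$$
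Our main result is the following law of large numbers.

\begin{theorem}\label{thm:main}
As $t\to\infty$, in probability,
$$\frac{L_t}{t^2\log t}\longrightarrow\pi\nu,\qquad Z_t\longrightarrow \nu^2e^{-\ell-\nu v}\,1_{\{|x|\le1\}}\,dx\,d\ell\,dv,$$
the second limit being in the weak topology of finite measures on $\R^2\times(0,\infty)^2$. In particular, the number of cells is also equivalent to $\pi\nu\,t^2\log t$.
\end{theorem}

For a uniform angle this gives $L_t\sim t^2\log t$. Of the whole angle law, only the number $f(0)$ survives in the limit.

We also identify the local picture. The \emph{Poisson ladder} consists of horizontal lines whose heights form a Poisson process of intensity $1$, each strip between consecutive lines being cut by vertical rungs placed along an independent Poisson process of intensity $1$.

\begin{theorem}\label{thm:local}
Let $p$ be uniform in $B_t$ and independent of the network, and let $e=p/|p|$. The image of $N_t$ under
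$$z\mapsto\big(\ip{z-p}{e},\ \nu\log t\,\ip{z-p}{e^\perp}\big)$$
converges in law to the Poisson ladder. Two independent uniform points give two independent ladders, also independent of the limiting positions $p/t$.
\end{theorem}

Convergence here means that the segments meeting a fixed window converge jointly in law, together with their incidences. So the network aligns with the radial direction, although its rules favour no direction.

The logarithm has a simple origin. A tip located at distance $\tau$ behind a point $p$ aims daughters at a transverse interval $dy$ near $p$ at rate $f(0)\,dy/\tau$. We show that for most scales $\tau$ exactly two tips, one on each side of $p$, can do so without obstruction. Integrating over $1\ll\tau\ll t$ gives the density $\nu\log t$.

Section~\ref{sec:constr} constructs the network. In Section~\ref{sec:front} we observe that a leading tip can be overtaken but never blocked, and deduce Theorem~\ref{thm:shape}. Section~\ref{sec:L2} bounds the density, using only that the segments do not cross and have random directions. Section~\ref{sec:long} shows that long segments are nearly radial and are drawn at the front. Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Section~\ref{sec:conv}, and Section~\ref{sec:disc} lists what remains open.

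\paragraph{Literature and motivations from biology.}
Hannezo et al.\ \cite{Han} proposed tips killed by existing ducts as a common mechanism for the shape of several branched organs. Rigorous work in this direction has treated networks without fusion \cite{TBV}, mean-field interactions \cite{CDR} and travelling waves of a macroscopic equation \cite{Kre}. The closest work that keeps the exact contact rule is \cite{BRT}.

In the Gilbert tessellation, segments also stop on contact, but they start from Poisson seeds and do not branch. Its limit theory rests on exponential stabilisation \cite{SS}. Baccelli and Tran \cite{BT} obtain a Poisson line limit when segments survive many collisions. Systems of splitting and colliding lines with two directions are studied through reversibility in \cite{BCES,Cas}. For non-monotone populations on $\mathbb Z$, a shape theorem was recently derived from a comparison with oriented percolation \cite{BCC}.

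We borrow three ideas. The $L^2$ computation on tubes in Section~\ref{sec:L2} is C\'ordoba's \cite{Cor}. The excess of path length over progress, which underlies our notion of lag, is used by Kendall \cite{Ken} for Poisson lines. Poisson convergence through compensators goes back to Brown \cite{Bro}.

\paragraph{Notation: constants and scales.}
We fix a large time horizon $r$. The constants $C,c>0$ depend only on $f$ and on previously fixed constants. We write $x\la y$ if $x\le(\log r)^Cy$, and $O^*(y)$ for a quantity whose absolute value is $\la y$. The letter $\Lambda$ denotes a power of $\log r$. An event holds \emph{w.h.p.} if its probability tends to $1$, and \emph{w.o.p.} (with overwhelming probability) if its probability is $1-O(r^{-n})$ for every $n$. We use the scales
$$M=e^{(\log\log r)^2},\qquad k=(\log r)^{1/10},\qquad w=k^{-1/2},\qquad \tau_*=re^{-3k}.$$
Every power of $\log r$ is $M^{o(1)}$, while $\log M=k^{o(1)}$. In particular $w\log M\to0$. The length of a union of segments $S$ is $|S|$. When a unit vector $e$ is fixed, we use the coordinates $s=\ip ze$ and $y=\ip z{e^\perp}$.

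\section{Construction of the network and causality}\label{sec:constr}

\subsection{The free tree and the network with fusion}

First ignore fusion. Each tip carries a Poisson process of marks (age, angle) with intensity $da\,f(\theta)d\theta$, and each mark starts an independent copy of the construction. This \emph{free tree} has finitely many tips at each time. We obtain the network by going through it chronologically, stopping each tip at its first contact and erasing its later progeny.

The segment drawn by one tip is a \emph{filament}. For a point $z$ of the network, $T(z)$ is the time of its first visit, and its \emph{age} $a(z)$ is its distance from the birth point of its filament. Off the network we set $T=\infty$. For a filament born at $x$, we write $\psi\in[0,\pi]$ for the angle between its direction and $x/|x|$. Lengths and ends of filaments refer to time $r$ unless we say otherwise.

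Since angles have a density, almost surely no two tips arrive at the same point at the same time, and every junction is a T-junction. Filaments never cross. The \emph{ancestral path} of $z$ is the unit-speed path from the origin to $z$ along its ancestors. If an ancestral path contains an interior point of a filament, it contains that filament from its birth up to this point.

\subsection{Compensation and causality}

A weight $\varphi(x,\theta)\ge0$ is \emph{predictable} if it is determined by $x$, $\theta$ and the history before $T(x)$. Predictable subsets of the network are defined in the same way. Let $\Sigma\varphi$ be the sum of $\varphi$ over the births before time $r$. Its compensator is
$$I\varphi=\int_{N_r}\int\varphi(x,\theta)f(\theta)\,d\theta\,dx .$$
If $\varphi\le K$, then $2^{\Sigma\varphi/K}e^{-I\varphi/K}$ is a supermartingale in $r$. If $\varphi$ is an indicator, so is $1_{\{\Sigma\varphi=0\}}e^{I\varphi}$. Hence, respectively,
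\begin{equation}\label{eq:comp}
\Pp(\Sigma\varphi\ge2I\varphi+K\xi)\le2^{-\xi},\qquad \Pp(\Sigma\varphi=0,\ I\varphi\ge\xi)\le e^{-\xi}.
\end{equation}

We say that a network point $x$ \emph{sees} $p$ if no point $z$ of the open segment $(x,p)$ has $T(z)<T(x)+|z-x|$. For a filament $X$, let $N^{-X}$ be the network built from the free tree with $X$ and its progeny removed.

\begin{lemma}\label{lem:causal}
Let $X$ be born at $x$ at time $t$. The networks $N$ and $N^{-X}$ agree up to time $t$, and $X$ reaches a point $p$ of its ray if and only if $x$ sees $p$ in $N^{-X}$. Moreover, for measurable $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_XF(x_X,\theta_X,N^{-X})=\E\int_N\int F(x,\theta,N)f(\theta)\,d\theta\,dx,
\end{equation}
where $x_X$ and $\theta_X$ are the birth point and the branching angle of $X$.
\end{lemma}

\begin{proof}
Whether a tip of the free tree really draws $z$ at time $u$ depends only on what is drawn at points $z'$ and times $u'\le u-|z-z'|$. By induction on the successive events, the two networks agree on $\{(z,u):u<t+|z-x|\}$. Every visit that can block $X$ lies in this set. This proves the first claims.

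Mecke's equation \cite[Theorem 4.1]{LP} states that $\E\sum_{m\in\Pi}F(m,\Pi\setminus\{m\})=\int\E F(m,\Pi)\mu(dm)$ for a Poisson process $\Pi$ with intensity $\mu$. Applying it to the marks of each tip of the free tree gives \eqref{eq:mecke}.
\end{proof}

\section{Leading tips and shape of the network}\label{sec:front}

\subsection{A leader is never blocked}

\begin{lemma}\label{lem:leader}
Let $G(z)=\ip ze$ or $G(z)=-|z-\zeta|$. Let $H$ be the plane or a closed half-plane, and put $m(t)=\max_{N_t\cap H}G$. Consider a time interval during which this maximum is never attained on $\partial H$. There $m$ is continuous and piecewise smooth, and $m'$ has no downward jump. When $m'>0$, the maximum is attained at an active tip, the \emph{leader}, and $m'=\cos\alpha$, where $\alpha$ is the angle between its direction and $\nabla G$.

Thus $m$ is convex in the first case. In the second case, once there is a leader, the distance $b$ from $\zeta$ to its line does not increase as long as $-m>b$.
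\end{lemma}

\begin{proof}
There are finitely many tips, and $G$ is analytic along each of them, so $m$ is piecewise smooth. Suppose $m'(t-)>0$. The leader is then at a point where $G$ exceeds all its earlier values. This point has not been visited, so the leader goes on, and $m'(t+)\ge m'(t-)$. In the second case $b=|m|\sin\alpha$. This is constant for a given leader and can only decrease when the leader changes.
\end{proof}

A daughter of the leader with a smaller angle $\alpha$ takes the lead at once. Fix a small $\theta_0>0$ with $f\ge f(0)/2$ on $[-2\theta_0,2\theta_0]$, and consider the linear case. While $\alpha>\theta_0$, births reducing $\alpha$ by at least $\theta_0/2$ occur at rate at least $c$. While $\kappa<\alpha\le\theta_0$, births bringing $\alpha$ below $\kappa$ occur at rate at least $c\kappa$. By \eqref{eq:comp}, for fixed $t$ and $\kappa\in(0,1]$, the following holds w.o.p.\ within the interval of the lemma:
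\begin{equation}\label{eq:aim}
\text{if } m'(t)\ge1/2,\text{ then }\alpha\le\kappa\text{ from time }t+C\kappa^{-1}\log^2r\text{ on.}
\end{equation}

\subsection{Regularity of the front}

Let $h_t(e)=\max_{z\in N_t}\ip ze$. The \emph{delay} $D_t(e)=t-h_t(e)$ is nonnegative and nondecreasing in $t$. The \emph{lags} of a network point are
$$\lambda_e(z)=h_{T(z)}(e)-\ip ze\ge0,\qquad \lambda(z)=\lambda_{z/|z|}(z).$$

\begin{prop}\label{prop:front}
W.o.p., for all unit vectors $e$ and all $0<t\le t'\le2r$:
\begin{itemize}
\item[i)] $D_{t'}(e)-D_t(e)\la1/t$ and $D_t(e)\la1$;
\item[ii)] there is an ancestral path $\gamma_e$, defined on $[0,2r]$, such that $|\ip{\gamma_e(t)}{e^\perp}|\la1$ and $\lambda_e(\gamma_e(t))\la1/t$;
\item[iii)] if $|e-e'|\la1/t$, then $|h_t(e)-h_t(e')|\la1/t$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:leader}, $t\mapsto h_t(e)$ is convex. Its slope is at least $1/2$ from the start when $e$ is within $\pi/3$ of $(1,0)$. Suppose its slope is at least $1/2$ at time $t_1$. By \eqref{eq:aim}, $h_{t_2}(e)\ge0.98\,t_2$ for $t_2=100(t_1+C\log^2r)$. The maximiser then shows that $h_{t_2}(e')\ge t_2/2$ for all $e'$ within angle $1/2$ of $e$. By convexity, these directions have slope at least $1/2$ at time $t_2$. After a bounded number of steps, all directions have slope at least $1/2$ by time $C\log^2r$.

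Apply \eqref{eq:aim} at dyadic times to the directions of an $r^{-3}$-net. We get $\alpha\la1/t$, hence $\partial_tD_t\la t^{-2}$. Since $h_t$ is $t$-Lipschitz in $e$ and $D_1\le1$, i) follows.

Let $\gamma_e$ be the ancestral path of the leader for $e$ at time $2r$. The function $t-\ip{\gamma_e(t)}e$ is nondecreasing, is at least $D_t(e)$, and ends at $D_{2r}(e)$. This gives the bound on the lag. It also shows that the angle $\vartheta$ between $\gamma_e'$ and $e$ satisfies $\int_t^{2t}(1-\cos\vartheta)\la1/t$. By Cauchy--Schwarz, $\int_t^{2t}|\sin\vartheta|\la1$. Summing over dyadic $t$ proves ii). Finally, iii) follows from $h_t(e')\ge\ip{\gamma_e(t)}{e'}$ and symmetry.
\end{proof}

We shall use two consequences. Along an ancestral path from $z$ to $z'$, making the angle $\vartheta$ with $e$,
\begin{equation}\label{eq:lag}
\lambda_e(z')=\lambda_e(z)+\int(1-\cos\vartheta)+O^*(1/T(z)).
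\end{equation}
If $|z|\ge T(z)/2$ and $z$ is within distance $O^*(1)$ of $\R_+e$, then
\begin{equation}\label{eq:lag2}
\lambda(z)=\lambda_e(z)+O^*(1/T(z)).
\end{equation}

\subsection{Approach of a target}

Fix $\zeta$ with $\sqrt r\le|\zeta|\le r$ and let $e=\zeta/|\zeta|$. For $G=-|\cdot-\zeta|$, let $z_\tau$ be the position of the leader when its distance to $\zeta$ is $\tau$. Let $b(\tau)$ be the distance from $\zeta$ to its line.

\begin{prop}\label{prop:target}
W.o.p.\ there is a leader from time $|\zeta|/2$ until its distance to $\zeta$ equals $b$, and $b\la1$ during this period. If $\tau\le|\zeta|/2$ and $b(u)\le u/2$ for $\tau\le u\le|\zeta|/2$, then
\begin{equation}\label{eq:target}
\lambda_e(z_\tau)+\big(\tau-\ip{\zeta-z_\tau}e\big)\le O^*(1/|\zeta|)+\int_\tau^{|\zeta|/2}\frac{b(u)^2}{u^2}\,du .
\end{equation}
For $M\le\tau\le|\zeta|/2$, $\beta\le\sqrt M$ and every $n$,
\begin{equation}\label{eq:hole}
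\Pp(b(\tau)>\beta)\le(2\tau/|\zeta|)^{f(0)\beta}+O(r^{-n}).
\end{equation}
\end{prop}

\begin{proof}
For $t\in[|\zeta|/4,|\zeta|/2]$, comparison with $\gamma_e(t)$ gives
$$\operatorname{dist}(\zeta,N_t)=|\zeta|-t+D_t(e)+O^*(1/|\zeta|).$$
So $1-m'\la|\zeta|^{-2}$ at some time of this interval. At that time $b\la1$, and Lemma~\ref{lem:leader} preserves this bound.

When the distance $u$ decreases by $du$, the quantity $T(z_u)+u$ increases by $(1/\cos\alpha-1)\,du\le(b/u)^2du$. Moreover
$$T(z_\tau)+\tau=|\zeta|+D_{T(z_\tau)}(e)+\lambda_e(z_\tau)+\big(\tau-\ip{\zeta-z_\tau}e\big).$$
As $D$ is nondecreasing, \eqref{eq:target} follows.

At distance $u\ge M$ the angle $\alpha$ is small. The leader therefore produces daughters aimed at the disc $B(\zeta,\beta)$ at rate at least $f(0)\beta/u$. One such birth makes $b\le\beta$. Since $u$ decreases at speed at most $1$, the integrated rate is at least $f(0)\beta\log(|\zeta|/2\tau)$. Now apply \eqref{eq:comp}.
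\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Proposition~\ref{prop:front} i), with $t=r=2^j$ and $t'=2r$, and the Borel--Cantelli lemma give $\bar D=\sup_{t,e}D_t(e)<\infty$ almost surely. Let $\beta=7/f(0)$. For $\zeta\in\mathbb Z^2$, use \eqref{eq:hole} with $r=|\zeta|$ and $\tau=\sqrt r$. The bounds are summable, so $b(\sqrt{|\zeta|})\le\beta$ for all but finitely many $\zeta$. Then \eqref{eq:target} with $\tau=2\beta$ gives a network point within $2\beta$ of $\zeta$, drawn before time $|\zeta|+\bar D+C$. Since $N_t\subset B_t$, the theorem follows.
\end{proof}

\section{$L^2$ estimates on the density}\label{sec:L2}

Fix $\delta\in(0,1]$ and a time $t\in[1,r]$. In this section filaments are taken as drawn at time $t$. For a family $\mathcal F$ of filaments, $g_{\mathcal F}(p)$ is the number of its members within distance $\delta$ of $p$. For $S\subset N_t$, $g_S$ is this function for the filaments meeting $S$. The norm is that of $L^2(\R^2)$.

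Let $\ell\in\{\delta,2\delta,4\delta,\dots\}$. A filament has \emph{class} $\ell$ if its length is in $(\ell/2,\ell]$, or is at most $\delta$ when $\ell=\delta$. Let $\mathcal R_\ell$ be a fixed family of rectangles of size $C\ell\times C\delta$, called \emph{tubes}. Their directions form a $(\delta/\ell)$-net, and for each direction their centres form a grid of mesh $\ell\times\delta$.

Fix also a region $U\subset\R^2$ and a predictable set $S\subset N_t$. For a tube $R$, let $R^*$ be the $\delta$-neighbourhood of $R\cap U$. Let $n_R$ count the births on $S\cap R\cap U$ whose direction is within $C\delta/\ell$ of the axis of $R$. The compensator of $n_R$ is at most $C(\delta/\ell)|S\cap R\cap U|$, and $|S\cap R\cap U|\le\delta^{-1}\int_{R^*}g_S$. By \eqref{eq:comp},
\begin{equation}\label{eq:nR}
n_R\le\frac C\ell\int_{R^*}g_S+\xi_R,\qquad \xi_R\ge0,\qquad\Pp(\xi_R\ge\xi)\le2^{-\xi}.
\end{equation}

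\begin{lemma}\label{lem:tubes}
Let $\mathcal F$ be a family of filaments of class $\ell$, born on $S$ and contained in $U$. There is a family $\mathcal R'$ of at most $Ct^2/(\delta\ell)$ tubes, each containing a member of $\mathcal F$ parallel to it within $C\delta/\ell$, with the following property. If $J\ge2$ and any two tubes of $\mathcal R'$ with $R^*\cap R'^*\neq\emptyset$ make an angle at most $J\delta/\ell$, then
$$\|g_{\mathcal F}\|\le C\delta\log J\,\|g_S\|+C\Big(\delta\ell\log J\sum_{R\in\mathcal R'}\xi_R^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Choose a maximal subfamily $\mathcal Y\subset\mathcal F$ whose middle thirds are pairwise more than $\delta$ apart. The middle third of any $X\in\mathcal F$ is within $\delta$ of that of some $Y\in\mathcal Y$. As $X$ and $Y$ do not cross, their lines make an angle at most $C\delta/\ell$. We can thus attach to each $Y$ a tube $R$ that contains all these $X$ and whose count $n_R$ includes their births. Let $\mathcal R'$ be the family of these tubes. Then $g_{\mathcal F}\le\sum_{\mathcal R'}n_R1_{R^*}$.

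The $\delta/2$-neighbourhoods of the middle thirds in $\mathcal Y$ are disjoint and have area at least $c\delta\ell$. This bounds the number of tubes. It also shows that, for $j\ge1$, at most $Cj$ tubes meet a given one at an angle at most $j\delta/\ell$, since they all lie in a rectangle of size $C\ell\times Cj\delta$. Two tubes at an angle at least $j\delta/\ell$ overlap in an area at most $C\delta\ell/j$.

Summing over dyadic $j$, the rows of the Gram matrix of the functions $1_{R^*}$ have sums at most $\Gamma=C\delta\ell\log J$. Therefore $\|\sum c_R1_{R^*}\|^2\le\Gamma\sum c_R^2$ and, by duality, $\sum(\int_{R^*}g)^2\le\Gamma\|g\|^2$. Combining these inequalities with \eqref{eq:nR} proves the lemma.
\end{proof}

\begin{prop}\label{prop:apriori}
W.o.p., for all $t\in[1,r]$, both $L_t$ and the number of filaments at time $t$ are $\la t^2$. Moreover $\|g_{N_r}\|\la r$ for $(\log r)^{-3}\le\delta\le1$. For every measurable $V\subset\R^2$ with unit neighbourhood $V^1$,
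\begin{equation}\label{eq:area}
|N_r\cap V|\la r\operatorname{Area}(V^1)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to consider dyadic $t$ and $t=r$. Take $\delta=\delta_0=(\log r)^{-3}$, $S=N_t$, $U=\R^2$ and $J=Cr/\delta$. W.o.p.\ all the variables $\xi_R$ are at most $\log^2r$. Summing Lemma~\ref{lem:tubes} over the $O(\log r)$ classes and adding the initial filament, we get
$$\|g_{N_t}\|\le C\delta_0\log^2r\,\|g_{N_t}\|+Ct\log^4r.$$
The norm is finite, so $\|g_{N_t}\|\la t$.

Each filament contributes at least $\delta_0^2$ to $\int g_{N_t}$, and at least $\delta_0$ times its length. Cauchy--Schwarz then gives the bounds on the number of filaments, on $L_t$ and on $|N_r\cap V|$. For larger $\delta$, the counting function at $p$ is at most $C\delta_0^{-2}$ times the integral over $B(p,2)$ of the one for $\delta_0$.
\end{proof}

\section{Long filaments}\label{sec:long}

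\subsection{Direction and lag of a long filament}

We first show that a long, nearly radial segment is hit by the network almost as soon as the front passes.

\begin{lemma}\label{lem:cross}
For every power $\Lambda$ of $\log r$ there is another one, $\Lambda'$, with the following property. Let $I\subset B_r$ be a fixed segment of length $\ell\ge\Lambda'$. Suppose that its endpoint nearest to the origin is $\rho e$, with $\rho\ge10\ell$, and that its line makes an angle at most $\Lambda/\ell$ with $e$. Then w.o.p.\ $I$ contains a point $z$ with
$$T(z)-\ip ze\le D_\ell(e)+\Lambda'/\ell.$$
\end{lemma}

\begin{proof}
The line of $I$ is $y=\beta(s-\rho)$ with $|\beta|\le2\Lambda/\ell$. Let $H$ be the half-plane below it. Put $\kappa=\Lambda_2/\ell$, with $\Lambda_2$ to be chosen, and take $G=s\cos\kappa+y\sin\kappa$ in Lemma~\ref{lem:leader}. We work in the time window $[\rho+\ell/4,\rho+\ell/2]$ and write $D=D_\ell(e)$.

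Let $\Phi(t)$ be the value of $G$ at the point of the line with $s=t-D$. This function is affine. If $\Lambda\ll\Lambda_2\ll\Lambda'$, its slope lies in $[3/4,\,1-\kappa^2/3]$. All points of $N_t$ have $s\le t-D$, so $m\le\Phi$.

For a lower bound, rotate $e$ downwards by a suitable angle $O^*(1/\rho)$ to get $e'$. By Proposition~\ref{prop:front}, $\gamma_{e'}(t)$ lies in $H$, within $O^*(1)$ of the line, and has $s\ge t-D-O^*(1/\ell)$. Hence
\begin{equation}\label{eq:sandwich}
\Phi-\Lambda_1\kappa\le m\le\Phi
\end{equation}
throughout the window, with $\Lambda_1$ independent of $\Lambda_2$.

Suppose that at some time $t$ the maximum is attained at $z\in\partial H$. Then $t-D-2\Lambda_1\kappa\le\ip ze\le t-D$. So $z\in I$, and $z$ has the required property.

Otherwise $m$ is convex in the window. By \eqref{eq:sandwich}, its slope is at least $1/2$ after the first third. By \eqref{eq:aim}, if $\Lambda_2$ is large, its slope is at least $\cos(\kappa/2)\ge1-\kappa^2/8$ during the last third. Then $m-\Phi$ increases by at least $\kappa^2\ell/60=\Lambda_2\kappa/60$. This contradicts \eqref{eq:sandwich} when $\Lambda_2>60\Lambda_1$.
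\end{proof}

\begin{prop}\label{prop:kill}
There is a power $\Lambda$ of $\log r$ such that the following holds w.o.p. If a filament of $N_r$ is born at $x$ at time $t$ and has length at least $\ell$, where $\Lambda\le\ell\le t/4$, then
$$\psi\le\Lambda/\ell\qquad\text{and}\qquad\lambda(x)\le\Lambda/\ell.$$
\end{prop}

\begin{proof}
\textbf{First step.} Let $X$ be such a filament. Its part with ages in $[\ell/2,\ell]$ contains a piece of length $\ell/8$ at distance at least $\ell/8$ from the origin. Inside this piece choose a segment $I$ of dyadic length $\ell'\in[\ell/400,\ell/200]$. We take its endpoints at integer distances from the projection of the origin on its line. Let $\rho e$ be its endpoint nearest to the origin.

The line of $I$ makes an angle $O^*(1/\ell)$ with $e$. If not, $I$ would go right across one of the strips of width $O^*(1)$ that contain the paths $\gamma_{e'}$. It would then meet $\gamma_{e'}$. But in that case $\gamma_{e'}$ contains $X$ from its birth to the meeting point, whereas $X$ came from outside the strip. So $I$ satisfies the hypotheses of Lemma~\ref{lem:cross}.

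\textbf{Second step.} Call a line \emph{bad} for a network if it carries a segment with dyadic length and integer endpoints, as above, that satisfies these hypotheses but not the conclusion of Lemma~\ref{lem:cross}. A line carries polynomially many such segments. By Fubini's theorem, the motion-invariant measure $\mu$ of the set of bad lines has expectation $O(r^{-n})$ for every $n$.

Along a filament $Y$, the map from $(x,\theta)$ to the line of the daughter has Jacobian $|\sin\theta|$. For any $\eta>0$, the pairs $(x,\theta)$ giving a bad line therefore have measure at most $C\mu/\eta+C\eta|Y|$. Apply \eqref{eq:mecke} to the births that occur while there are at most $r^3$ filaments, with $\eta$ a large negative power of $r$. In view of Proposition~\ref{prop:apriori}, w.o.p.\ no filament $X$ lies on a line that is bad for $N^{-X}$.

\textbf{Third step.} The conclusion of Lemma~\ref{lem:cross} thus holds in $N^{-X}$ at some $z\in I$. The delay $D_{\ell'}(e)$ is the same in both networks, since $\ell'\le t$. As $X$ passes through $z$, Lemma~\ref{lem:causal} gives
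$$t+|z-x|-\ip ze\le D_{\ell'}(e)+O^*(1/\ell).$$
Since $D_{\ell'}(e)\le D_t(e)$, this implies
$$\lambda_e(x)+\big(|z-x|-\ip{z-x}e\big)\la1/\ell.$$
Both terms are nonnegative and $|z-x|\ge\ell/2$. So the direction of $X$ is within $O^*(1/\ell)$ of $e$. The point $x$ is within $O^*(1)$ of $\R_+e$, and $|x|\ge t-O^*(1)$. We conclude with \eqref{eq:lag2}.
\end{proof}

\begin{cor}\label{cor:old}
W.o.p.\ the following holds. Let $z\in N_r$ lie on a filament born after time $r/M$, and let $a(z)\ge\ell$ with $M\le\ell\le r/M^2$. Then $\lambda(z)\la1/\ell$, and the direction of the filament is within $O^*(1/\ell)$ of $z/|z|$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:kill} with $\ell_1=\min(a(z),t/4)\ge\ell$. The filament points outwards and its line passes within $O^*(t/\ell_1)$ of the origin. This gives the direction. For the lag, use \eqref{eq:lag} and \eqref{eq:lag2}. Take $e=x/|x|$ if $\ell_1=a(z)$, and take for $e$ the direction of the filament otherwise.
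\end{proof}

\subsection{Negligible parts of the network}

A random set $S\subset N_r$ is \emph{negligible} if, for some $c>0$, $|S|\le r^2M^{-c}$ w.h.p. Let $E_0$ consist of the initial filament, of $N_{r/M}$, and of all points $z$ with $a(z)\psi\le1/M$. Let $E_{i+1}$ be the union of $E_i$ and of the filaments born on $E_i$. These sets are predictable. Outside $E_0$, a small lag forces a large age.

\begin{lemma}\label{lem:negl}
\begin{itemize}
\item[i)] For each fixed $i$, the set $E_i$ is negligible.
\item[ii)] W.o.p., if $z\in N_r\setminus E_0$ and $\lambda(z)\le\eta$ with $M^2/r\le\eta\le1$, then $a(z)\ge1/(M^3\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) We have $L_{r/M}\la r^2/M^2$. The weight $\min(r,1/(M\psi))$ has compensator $\la L_r/M$. By \eqref{eq:comp}, $E_0$ is negligible.

By Proposition~\ref{prop:kill}, a filament born at time $t$ has length at most $4\Lambda/\psi$ if $\psi\ge16\Lambda/t$. In any case its length is at most $r$. The average of this bound over the angle is $\la r/(1+t)$. Using \eqref{eq:comp} and $L_t\la t^2$, we get w.o.p., for all $\rho\in[1,r]$,
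$$|E_{i+1}|\la r+\int_{E_i}\frac{r\,dz}{1+T(z)}\la r\rho+\frac r\rho|E_i|.$$
If $|E_i|\le r^2M^{-c}$, take $\rho=rM^{-c/2}$.

ii) We may assume $a=a(z)\le r/M^2$. Since $T(z)\ge r/M$ and $\lambda(z)\le1$, we have $|z|\ge r/(2M)$. The filament therefore makes an angle at least $\psi/2$ with $z/|z|$. By \eqref{eq:lag},
$$\eta\ge\lambda(z)\ge\frac{a\psi^2}{20}-O^*(M/r)\ge\frac1{20M^2a}-\eta.\qedhere$$
\end{proof}

\subsection{The oldest filaments}

The count in Section~\ref{sec:conv} uses older filaments as a frame for younger ones. The oldest ones need a separate bound.

\begin{prop}\label{prop:top}
W.h.p.\ the points of $N_r$ with age at least $\tau_*/2$ have total length at most $Ck^4r^2$.
\end{prop}

\begin{proof}
Put $a_i=re^{-4k}M^{4i}$ and $S_i=\{z\in N_r\setminus E_i:a(z)\ge a_i\}$, for $i$ bounded. Take $\delta=k^{-2}$ and $g_i=g_{S_i}$.

A filament meeting $S_{i+1}$ is born at a point $x\notin E_i$, hence after time $r/M$. Proposition~\ref{prop:kill} gives $\lambda(x)\le M/a_{i+1}$. Lemma~\ref{lem:negl} ii) then gives $a(x)\ge a_i$. So this filament is born on the predictable set $S_i$.

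These filaments fall into at most $Ck$ classes. By Proposition~\ref{prop:kill} they lie in $U=\{|z|\ge r/(2M)\}$, and the line of a filament of class $\ell$ passes within $O^*(r/\ell)$ of the origin. This has two consequences in Lemma~\ref{lem:tubes}.

First, at any point of $R^*$, the axis of a tube $R\in\mathcal R'$ is within $O^*(M/\ell)$ of the radial direction. So we may take $J=M^2$. Second, $\mathcal R'$ is contained in a deterministic family of $O^*(r^2/\ell)$ tubes. Over this family, $\sum\xi_R^21_{\{\xi_R>\log M\}}$ has expectation $\la r^2\ell^{-1}M^{-1/2}$. Hence w.h.p., for all classes, $\delta\ell\sum_{\mathcal R'}\xi_R^2\le Cr^2\log^2M$.

Summing the lemma over the classes,
$$\|g_{i+1}\|\le Ck\big(\delta\log M\,\|g_i\|+r\log^{3/2}M\big)\le k^{-1/2}\|g_i\|+k^2r.$$
By Proposition~\ref{prop:apriori}, $\|g_0\|\le k^Cr$. After a bounded number $i$ of steps, $\|g_i\|\le3k^2r$. Then $|S_i|\le\delta^{-1}\int g_i\le Ck^4r^2$. Finally $a_i\le\tau_*/2$, and $E_i$ is negligible.
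\end{proof}

\section{Primary filaments and convergence}\label{sec:conv}

For a point $p$, the coordinates $(s,y)$ now refer to $e=p/|p|$. We work on the intersection of the events obtained so far, which holds w.h.p.

\subsection{Walls and guides}

\begin{lemma}\label{lem:good}
There is a random set $V\subset B_r$ such that w.h.p.\ $\operatorname{Area}(V^1)\le r^2M^{-c}$ and every $p\in B_r\setminus V$ has the following properties.
\begin{itemize}
\item[a)] $3r/M\le|p|\le r-r/M$.
\item[b)] If a filament has length $\ell\ge M/2$ and its line passes within $10$ of $p$, then its end is farther than $\ell/(2\sqrt M)$ from $p$.
\item[c)] On each side of $p$, a filament born after time $r/M$ traverses the band $|s-|p||\le2\tau_*$. Throughout the band it has $w/3\le|y|\le2w$ and age at least $M\tau_*$.
\end{itemize}
\end{lemma}

The points of $B_r\setminus V$ are called \emph{good}, and the two filaments in c) are \emph{walls}. By \eqref{eq:area}, $N_r\cap V$ is negligible.

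\begin{proof}
The points violating a) or b) have a unit neighbourhood of area at most $Cr^2/M+CL_r/\sqrt M$. We put them in $V$.

Let $\tau_1=re^{-k}$ and $\tau_2=re^{-2k}$. For $q\in(w/10)\mathbb Z^2$ with $2r/M\le|q|\le r-r/(2M)$, consider the target $\zeta=q+\tau_2q/|q|$. We say that $q$ \emph{fails} if $b(\tau_1)>w/10$ or if $|E_1\cap B(q,2)|\ge1$. By \eqref{eq:hole}, the first event has probability at most $e^{-c\sqrt k}+O(r^{-n})\le1/M$. The second occurs for at most $Cw^{-2}|E_1|$ points $q$. We add to $V$ the unit discs around the failing points. The bound on the area follows.

Suppose $q$ does not fail, and use coordinates along $q/|q|$. For $\tau\in[\tau_2,\tau_2+1]$, \eqref{eq:target} gives
$$\lambda_e(z_\tau)+\frac{y(z_\tau)^2}{2\tau}\le\frac{2(w/10)^2}{\tau_2}.$$
These points $z_\tau$ lie in $B(q,2)$ and have $|y|\le w/4$ and $\lambda\le1/\tau_2$. They cover a length at least $1$, so one of them is outside $E_1$. Its filament is born after time $r/M$. By Lemma~\ref{lem:negl} ii), its age is at least $\tau_2/M^3\ge M^3\tau_*$. By Corollary~\ref{cor:old}, its line drifts laterally by $o(w)$ over a distance $3\tau_*$.

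For $p\notin V$, apply this to the lattice points nearest to $p\pm we^\perp$. By b), the two filaments obtained continue through the band. This proves c).
\end{proof}

Let $p$ satisfy a), let $\sigma\in[M,\tau_*]$, and put $t=|p|-\sigma$. A tip active at time $t$ is \emph{old} if it was born after time $r/M$ and has age at least $M\sigma$. Prolong the old tips until they meet the circle of radius $|p|$. The \emph{guides} of $(p,\sigma)$ are the two old tips that meet it nearest to $p$, one on each side, provided they do so within distance $3w$.

By Corollary~\ref{cor:old}, w.o.p.\ every guide is within $\sqrt M$ of $te$ and has direction within $1/(\sigma\sqrt M)$ of $e$. By convention we discard any guide that violates these bounds. Being a guide is a predictable property.

If $p$ is good, both guides exist by c). By b), any old tip whose line passes within $10$ of $p$ belongs to a filament that traverses the band
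$$\mathcal B=\{|p|-2\sigma\le s\le|p|+1\}.$$
Inside $\mathcal B$, a guide drifts laterally by $O(M^{-1/2})$ and has $\lambda_e\le1/(\sigma\sqrt M)$.

A point $p$ on the ray of a filament $X$ is \emph{primary} if, for some $\sigma$, $X$ is born at time $|p|-\sigma$ from a guide of $(p,\sigma)$. We do not require that $X$ reach $p$. Let $P$ be the union of the primary parts of all rays, and let $P^-\subset P$ be the part that the filaments do not reach.

The length $|P|$ is the sum over the births of a predictable weight bounded by $2\tau_*$. In polar coordinates around the birth point $x$ we have $dp=|x-p|\,d\tau\,d\theta$. So the compensator of $|P|$ is $\int Q(p)\,dp$, where
$$Q(p)=\int_M^{\tau_*}\sum_{x\text{ guide of }(p,\sigma)}\frac{f(\theta(x,p))}{|x-p|}\,d\sigma$$
and $\theta(x,p)$ is the branching angle that aims at $p$. For a guide, $\theta(x,p)=o(1)$ and $|x-p|=(1+o(1))\sigma$, uniformly. Since $\log(\tau_*/M)\sim\log r$,
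\begin{equation}\label{eq:Q}
Q(p)\le(\nu+o(1))\log r\ \text{ always},\qquad Q(p)=(\nu+o(1))\log r\ \text{ for good }p.
\end{equation}
The compensated sum has variance at most $C\tau_*r^2\log r$. Therefore, in probability,
\begin{equation}\label{eq:P}
|P|=(\pi\nu+o(1))\,r^2\log r.
\end{equation}
It remains to show that $N_r$ and $P$ almost coincide.

\subsection{Most of the network is primary}

\begin{prop}\label{prop:upper}
In probability, $|N_r\setminus P|=o(r^2\log r)$. In particular $L_r\le Cr^2\log r$ w.h.p.
\end{prop}

\begin{proof}
Remove $E_2$, $N_r\cap V$ and the points of age at least $\tau_*/2$. W.h.p.\ their total length is $O(k^4r^2)=o(r^2\log r)$. Let $p$ be a remaining point, of age $\tau$, on a filament $X$ born at $x\notin E_1$.

From $x$ to $p$, the filament stays between the two walls, so $\tau\sin\psi\le3w$. If $\tau\ge2M$, Proposition~\ref{prop:kill} and Lemma~\ref{lem:negl} ii) also give $a(x)\ge\tau/M^4$.

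Consider first the points with $\tau\le2M$ or $a(x)\le2M\tau$. Their age lies in
$$\mathcal T_x=[0,2M]\cup[a(x)/(2M),\,M^4a(x)].$$
Their total length is at most $\Sigma\varphi$, where $\varphi$ is the Lebesgue measure of the set of $\tau\in\mathcal T_x\cap[0,\tau_*]$ with $\tau\sin\psi\le3w$. This weight is predictable, and
$$\int\varphi f\,d\theta\le C\int_{\mathcal T_x}\min(1,w/\tau)\,d\tau\le Cw\log M.$$
By \eqref{eq:comp}, w.o.p.\ $\Sigma\varphi\le Cw\log M\,L_r+r\log^2r$.

All the other points are primary. Indeed, $\sigma=|p|-T(x)=\tau+O^*(1)$ lies in $[M,\tau_*]$, and the mother of $X$ is old at time $T(x)$. Her line meets the circle of radius $|p|$ within $3w$ of $p$. If she were not a guide, the guide on her side would meet the circle between her and $p$. Both traverse $\mathcal B$ without crossing. The guide would then separate $x$ from $p$ in $\mathcal B$, and $X$ could not reach $p$.

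Thus $|N_r\setminus P|\le o(1)L_r+o(r^2\log r)$. Together with $L_r\le|P|+|N_r\setminus P|$ and \eqref{eq:P}, this proves both claims.
\end{proof}

\subsection{Most primary rays are completed}

\begin{prop}\label{prop:lower}
We have $\E|P^-|=o(r^2\log r)$.
\end{prop}

\begin{proof}
Give the pairs $(p,\sigma)$ the measure $dp\,d\sigma/\sigma$, whose total mass is $O(r^2\log r)$. By Lemma~\ref{lem:causal}, $\E|P^-|$ is at most a constant times the expected measure of the pairs for which some guide does not see $p$. So we may restrict to good points and to events that hold w.h.p.

Fix $\varepsilon\in(0,1/16)$ and let $t=|p|-\sigma$. Denote the guides by $X_\pm$, their positions at time $t$ by $x_\pm$, and the distances from $p$ at which they meet the circle by $d_\pm$. Let $\mathcal I(p,\sigma)$ be the set of points $z\in N_r\cap\mathcal B$ such that
$$|y|\le4w,\qquad\lambda(z)\le1/\sigma,\qquad\text{and}\qquad a(z)<M\sigma\ \text{ or }\ z\in E_1.$$
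The pair $(p,\sigma)$ is \emph{clean} if
\begin{itemize}
\item[1)] $\min(d_+,d_-)\ge M^{-1/5}$ and $\min(d_+,d_-)\ge\varepsilon\max(d_+,d_-)$;
\item[2)] no tip stops within distance $1$ of $x_+$ or $x_-$ during $[t-1/\sigma,t]$;
\item[3)] $\mathcal I(p,\sigma)$ contains no tip active at time $t$, and $|\mathcal I(p,\sigma)|<\varepsilon^3\sigma$.
\end{itemize}

\textbf{First step: most pairs are clean.} For fixed $|p|$ and $\sigma$, the old tips cut the circle into arcs. Condition 1) excludes a fraction $O(\varepsilon)$ of each arc, and a length $O(M^{-1/5})$ for each active tip. The excluded pairs have measure at most $C\varepsilon r^2\log r+CM^{-1/5}L_r\log r$.

A given stop violates 2) only if $|p|$ lies in an interval of length $1/\sigma$ and $p$ in an arc of bounded length. These pairs have measure at most $C\int_M^\infty\sigma^{-2}d\sigma=C/M$. There are $O^*(r^2)$ stops.

For 3), consider a point $z\notin E_1$. By Lemma~\ref{lem:negl} ii), it can belong to $\mathcal I(p,\sigma)$ only if $a(z)/M<\sigma\le M^3a(z)$. This range has $d\sigma/\sigma$-measure $4\log M$. For $z\in E_1$ the range has measure at most $\log r$. Given $z$ and $\sigma$, the possible points $p$ cover an area at most $Cw\sigma$. If we also require $T(z)=|p|-\sigma$, they cover an arc of length at most $Cw$. By Fubini's theorem and Markov's inequality, the pairs violating 3) have measure at most
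$$C\varepsilon^{-3}w\,(L_r\log M+|E_1|\log r).$$
By Proposition~\ref{prop:upper}, this is $o(r^2\log r)$. So the pairs that are not clean have measure at most $(C\varepsilon+o(1))\,r^2\log r$.

\textbf{Second step: for a clean pair, both guides see $p$.} Suppose that $x_+$ does not, and let $z\in(x_+,p)$ satisfy $T(z)<t+|z-x_+|$. The point $z$ lies strictly between the guides. The length of $[x_+,p]$ exceeds its projection on $e$ by at most $(1+o(1))d_+^2/(2\sigma)$. By 1), the lag of $x_+$ is $o(d_+^2/\sigma)$. Hence $\lambda_e(z)\le d_+^2/\sigma$.

We associate with $z$ a tip $x'$ active at time $t$. If $T(z)>t$, we take the ancestor of $z$ at time $t$. It is not $x_+$, since a descendant of $x_+$ cannot reach $z$ before time $t+|z-x_+|$. If $T(z)\le t$, then $\ip ze\ge\ip{x_+}e$ forces $t-T(z)$ and $|z-x_+|$ to be $O(1/(\sigma\sqrt M))$. By 2), the filament of $z$ is still active at time $t$, and we take its tip. In both cases \eqref{eq:lag} gives $\lambda_e\le2d_+^2/\sigma$ on the path between $x'$ and $z$. By \eqref{eq:lag2}, $\lambda\le1/\sigma$ on this path. The path stays in $\mathcal B$ and cannot cross a guide.

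Suppose $x'\ne x_-$. Then $x'$ lies strictly between the guides. It is not old, for otherwise it would meet the circle between them. So it belongs to $\mathcal I(p,\sigma)$, against 3).

Suppose $x'=x_-$. After leaving $X_-$, the path runs between the guides on filaments born after time $t$. This part of the path, of length $\Delta$ say, is contained in $\mathcal I(p,\sigma)$. It moves laterally by at least $d_-/2$, while $\int(1-\cos\vartheta)\le2d_+^2/\sigma$ along it. Cauchy--Schwarz gives $d_-^2/4\le4\Delta d_+^2/\sigma$. So $\Delta\ge\varepsilon^2\sigma/16>\varepsilon^3\sigma$, again against 3).

The same argument applies to $x_-$. Letting $\varepsilon\to0$ ends the proof.
\end{proof}

Combining \eqref{eq:P} with Propositions~\ref{prop:upper} and~\ref{prop:lower}, we obtain, in probability,
\begin{equation}\label{eq:length}
L_r=(\pi\nu+o(1))\,r^2\log r.
\end{equation}

\subsection{Local limit and empirical measure}

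\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $K>0$ and let $J_p=\{p+ye^\perp:|y|\le K/(\nu\log r)\}$. W.h.p.\ all the points within distance $3K$ of $p$ are good.

Consider the births whose ray meets $J_p$ at a primary point, and mark each one with the coordinate $\nu y\log r$ of this point. By \eqref{eq:Q}, the total compensator $A$ of these marks is bounded and converges in probability to Lebesgue measure on $[-K,K]$. For a continuous $g\ge0$, the variable
$$\exp\Big(-\sum g+\int(1-e^{-g})\,dA\Big)$$
is the terminal value of a bounded martingale with mean $1$. The marks therefore converge in law to a Poisson process of intensity $1$.

For fixed $y$, the map $p\mapsto p+ye^\perp$ preserves area. The area formula then gives, for any union of segments $S$,
$$\int\#(S\cap J_p)\,dp\le\frac{2K}{\nu\log r}\,|S|.$$
Apply this to $N_r\setminus P$ and to $P^-$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, w.h.p.\ the filaments crossing $J_p$ are exactly those just counted. In the same way, all the filaments crossing $J_{p-Ke}$ or $J_{p+Ke}$ are primary there.

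A filament that is primary at one of these sections has age at least $M/2$, and its direction is within $C/M$ of $e$. By Lemma~\ref{lem:good} b), it traverses the window $|s-|p||\le K$, and its rescaled slope tends to $0$. These filaments give the horizontal lines of the ladder. No other filament enters the part of the window enclosed by the two outermost lines, since it would have to cross one of these lines or one of the two end sections.

The lines are all born before time $|p|-M/2$, and they enter the window after that time. Given the past, their births inside the window thus form independent Poisson processes of rate $1$. There is a tight number of such births. So w.h.p.\ all their angles satisfy $|\sin\theta|\ge(\log r)^{-1/2}$. Each daughter born towards a neighbouring line reaches it after a length $o(1)$. W.h.p.\ she neither branches nor meets another daughter on the way. She stops on that line, because the line itself survives.

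In the limit these daughters are vertical rungs. A strip receives the left daughters of one of its sides and the right daughters of the other, at total rate $\int f=1$. Different strips use independent marks. Letting $K\to\infty$ gives the Poisson ladder.

The martingale above starts at time $|p|-\tau_*$. So the convergence also holds, in probability, conditionally on $p$ and on the past at that time. Moreover, the picture is complete by time $|p|+M$. W.h.p.\ the radii of two independent uniform points differ by more than $2\tau_*$. Their pictures are therefore asymptotically independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first limit is \eqref{eq:length}. Let $F$ be continuous with compact support in $\R^2\times(0,\infty)^2$. Write $(x_p,\ell_p,v_p)$ for the rescaled parameters of the cell containing $p$. This cell has area $\ell_pv_p/\log r$, so
$$Z_r(F)=\frac1{r^2}\int_{B_r}\frac{F(x_p,\ell_p,v_p)}{\ell_pv_p}\,dp.$$
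The integrand is bounded, and we take it to be $0$ when $p$ lies in no cell.

For uniform $p$, Theorem~\ref{thm:local} shows that $(x_p,\ell_p,v_p)$ converges in law. In the limit the coordinates are independent, $x_p$ is uniform in $B_1$, and $\ell_p$ and $v_p$ have the size-biased densities $\ell e^{-\ell}$ and $\nu^2ve^{-\nu v}$. The statement for two points shows that the variance of $Z_r(F)$ tends to $0$. Hence, in $L^2$,
$$Z_r(F)\longrightarrow\int_{B_1\times(0,\infty)^2}F(x,\ell,v)\,\nu^2e^{-\ell-\nu v}\,dx\,d\ell\,dv.$$

It remains to exclude a loss of mass. The network is connected, so each stop closes exactly one cell. The number of cells is thus at most the number of filaments. Births form a unit Poisson process run with the clock $L_r$, so this number is $(1+o(1))L_r$. By \eqref{eq:length}, the mass of $Z_r$ is at most $\pi\nu+o(1)$. Since $\pi\nu$ is the mass of the limit, the convergence holds in the weak topology.
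\end{proof}

\section{Discussion}\label{sec:disc}

In the model of \cite{BRT}, the long-time behaviour comes from the independence of the cells. Here it comes from a separation of scales. The filaments through a typical point have ages $t^u$, with $u$ spread uniformly over $(0,1)$. Each of them was born from a much older filament and crosses an essentially empty gap. The condition $f(0)>0$ is what creates this hierarchy.

Several questions remain open. Theorem~\ref{thm:main} holds in probability, and we obtain neither almost sure convergence nor the size of the fluctuations. We expect a deterministic correction of order at least $t^2$, depending on the whole density $f$, so simulations should approach the limit slowly. Our assumptions exclude atomic angle laws, one-sided laws, and densities that vanish at $0$. In particular, our results do not contain the theorem of \cite{BRT}. Finally, the tips in \cite{Han} follow persistent random walks. A leader can then turn away, and Lemma~\ref{lem:leader} would need a substitute.

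\end{document}
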